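\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Radially stable composite wormholes\\ in Jordan-Brans-Dicke theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Composite wormholes of Jordan-Brans-Dicke gravity are constructed, and their radial stability is analysed with the metric, the scalar field and the junction shells all perturbed. With shells of positive energy, a Brans throat can join two exactly Schwarzschild regions for every $\omega<-3/2$ and for no $\omega>-3/2$. The main result is that, for all sufficiently large negative $\omega$, there are such bridges with no growing or neutral radial mode. The same holds for bridges between a Schwarzschild and a Brans universe. The shells obey all the pointwise energy conditions, and their bulk viscosity removes the instability of the throat. Inviscid shells are shown to leave a growing or neutral mode for every equation of state. The mechanism also stabilizes the Ellis-Bronnikov wormhole of general relativity.
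\end{abstract}

\section{Introduction}

Scalar-tensor gravity is a natural place to look for wormholes, since its scalar field can take over the role of exotic matter. In Jordan-Brans-Dicke (JBD) theory \cite{BD}, wormhole geometries occur among the vacuum solutions of Brans \cite{Brans,Agnese,Nandi}. Those with two regular flat ends and a positive scalar field require $\omega<-3/2$ \cite{BS}. They are conformal to the Ellis-Bronnikov wormhole \cite{Ellis,Bronnikov}.

The theory has more than one spherical vacuum, and different vacua can be put together. Kozyrev and Sushkov \cite{KS} proposed two composite wormholes: a bridge from a Schwarzschild to a Brans universe, and a Brans throat between two Schwarzschild regions. Their junction carried no matter. Matter is in fact needed there (Section 3), and they later supplied a fluid shell \cite{SK}. That model was obtained for $-2-1/\sqrt3<\omega<-2$. It has one Schwarzschild end, and $g_{tt}\to0$ at the other end.

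Stability is the harder question. Stability regions have been reported for JBD shells \cite{YG,K14}, but they come from moving the shell between static fields. This omits the scalar waves and the motion of the throat, and every Ellis-Bronnikov wormhole has a growing radial mode \cite{GGS,BFZ}. That mode was found to survive inside a neutron star \cite{DFKK}, and the search for a stable wormhole is posed as an open problem in \cite{CPS}. The closest radially stable examples known to us use other ingredients. One is a fluid of negative density \cite{BLNS}. Another is a surface where the perturbation equations are singular, because the JBD field \cite{BBSIS} or a scalar kinetic term \cite{BI} changes sign. Dissipation has been considered for time-dependent wormholes, through a postulated relaxation law \cite{DC}.

In this work we show that matter obeying the energy conditions can remove the instability if it is viscous. The growing mode changes the area of the throat, and it is absent when that area is held fixed \cite{AP,GGS}. We put two light viscous shells next to the throat, where they resist a change of area. They have different tensions, so they slide at different frequencies and each damps the motion of the other. Distant shells then screen the scalar field. In this way both wormholes of \cite{KS} are obtained as radially stable solutions.

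Section 2 recalls the Brans throat. Section 3 gives the junction conditions and the range of $\omega$ in which composite wormholes exist. The perturbation equations are derived in Section 4, and the main theorem is proved in Section 5. Section 6 treats Einstein gravity and inviscid shells, and Section 7 concludes.

\section{Interior solution}

In units $G=c=1$ the action is
\[
S=\frac1{16\pi}\int d^4x\sqrt{-g}\Big(\phi R-\frac\omega\phi(\nabla\phi)^2\Big)+S_m[g].
\]
Put $\alpha=|2\omega+3|^{-1/2}$, $\phi=e^{-2\alpha\psi}$ and $\tilde g=\phi g$. In vacuum $\tilde R_{\mu\nu}=\pm2\partial_\mu\psi\,\partial_\nu\psi$ and $\tilde\Box\psi=0$, the sign being that of $2\omega+3$. We take $\omega<-3/2$ unless stated otherwise. Write
\[
\tilde g=-N^2dt^2+dl^2+r^2d\Omega^2,\qquad k=\frac{r'}r,\quad a=\frac{N'}N,\quad f=\psi',\quad K=a+2k,
\]
where a prime denotes $d/dl$. The static vacuum equations are
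\begin{gather}
k'+Kk=r^{-2},\qquad a'+Ka=0,\qquad f'+Kf=0,\label{static}\\
k^2+2ka+f^2=r^{-2}.\label{con}
\end{gather}
It follows that $Nr^2f$ is constant and that
\begin{equation}
(rk/N)'=rf^2/N.\label{mono}
\end{equation}
For $\omega>-3/2$ the sign of $f^2$ is reversed in (\ref{con}) and (\ref{mono}).

If $f=0$, the solution is Schwarzschild with constant $\phi$. Otherwise $\gamma=a/f$ is constant. For $|\gamma|<1$ we obtain the Brans class II solution
\begin{equation}
N=N_\infty e^{\gamma\vartheta},\qquad r=\frac{r_*e^{-\gamma\vartheta}}{|\sin\beta\vartheta|},\qquad \frac kf=-\gamma-\beta\cot\beta\vartheta,\label{brans}
\end{equation}
where $\beta=\sqrt{1-\gamma^2}$, and $\vartheta=\psi-\psi_\infty$ is measured from one end. It has two asymptotically flat ends and one throat, at $k=0$. For $\gamma=0$ and unit throat radius it is the Ellis solution
\begin{equation}
N=1,\qquad r^2=1+l^2,\qquad f=r^{-2}.\label{ellis}
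\end{equation}

By a \emph{composite wormhole} we mean a static spherical solution on $-\infty<l<\infty$ that is vacuum outside finitely many thin shells and asymptotically flat at both ends. The functions $N,r,\phi$ are continuous and positive, and $N,\phi$ have positive limits. Thus there are no horizons, and the conformal factor between the two frames is bounded above and below.

\section{Junction conditions}

The matter of a shell is described in the Jordan frame. It has surface density $\sigma$ and pressure $p(\sigma)-\zeta\theta$. Here $\theta$ is the relative rate of change of its area, and $\zeta\ge0$ is the bulk viscosity \cite{Eckart}. Energy conservation reads $\dot\sigma=-(\sigma+p-\zeta\theta)\theta$. The null, weak, strong and dominant energy conditions all hold strictly in equilibrium if
\begin{equation}
-\sigma/2<p<\sigma.\label{EC}
\end{equation}
We put $v^2=dp/d\sigma$ and
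\[
\Sigma=4\pi e^{3\alpha\psi}\sigma,\qquad P=4\pi e^{3\alpha\psi}p,\qquad \eta=8\pi e^{2\alpha\psi}\zeta.
\]
Let $[X]=X_+-X_-$ be the jump in the direction of increasing $l$. The Darmois-Israel conditions for JBD theory \cite{Israel,BB} become
\begin{equation}
[k]=-\Sigma,\qquad [a]=2P+\Sigma,\qquad [f]=\alpha(2P-\Sigma).\label{jump}
\end{equation}
They keep their form under $l\to-l$. The constraint (\ref{con}) passes from one side to the other exactly when
\begin{equation}
\Sigma(a+\alpha f)_--2P(k+\alpha f)_-+\tfrac12\Sigma^2+2P\Sigma-\tfrac12\alpha^2(2P-\Sigma)^2=0.\label{balance}
\end{equation}

Without matter, $Nr^2f$ is continuous and hence constant everywhere. A Brans region therefore cannot meet a Schwarzschild region across an empty junction. If both ends are Schwarzschild, the jumps of $Nr^2f$ add up to zero. At least two shells are then needed, and one of them has $p>\sigma/2$.

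Consider a shell at $r=R$ that screens the scalar field, so that $f_+=0$ with $l$ increasing outward. Put $x=R\Sigma$ and $d=R(2P-\Sigma)=-Rf_-/\alpha$. Then (\ref{balance}) is the quadratic equation
\begin{equation}
\tfrac32x^2+(d+Ra_--Rk_-)x-Rk_-d+\tfrac12\alpha^2d^2=0.\label{screen}
\end{equation}
In the limit $Rk_-\to1$, $Ra_-\to0$, $\alpha d\to0$ it has the following simple roots:
\begin{equation}
\begin{array}{c|c|c|c}
d&x&p/\sigma&Rk_+\\\hline
0&2/3&1/2&1/3\\
-1/4&1/3&1/8&2/3\\
3/8&3/4&3/4&1/4
\end{array}\label{table}
\end{equation}
Simple roots persist near the limit. In each case (\ref{EC}) holds, and the exterior is Schwarzschild with $1-2M/R=(Rk_+)^2$ and $M>0$.

\begin{theorem}
For every $\omega<-3/2$ there are composite wormholes with a Brans throat, two Schwarzschild ends of positive mass, and two shells obeying (\ref{EC}). For $\omega>-3/2$ there is no composite wormhole with $\sigma\ge0$.
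\end{theorem}

\begin{proof}
Cut the solution (\ref{ellis}) at a large radius $R$ on each side. Then $a_-=0$, $Rk_-\to1$ and $|d|=1/(\alpha R)\to0$, so the first row of (\ref{table}) applies. The second statement is known \cite{BS}. For $\omega>-3/2$ the function $rk/N$ does not increase, in vacuum or across a shell. It cannot pass from a negative value at one end to a positive value at the other.
\end{proof}

\section{Radial perturbations}

\subsection{Vacuum regions}

Take perturbations proportional to $e^{st}$, and put $\lambda=s^2/N^2$. In each vacuum region use Gaussian coordinates, $\delta\tilde g_{ll}=\delta\tilde g_{tl}=0$. Let $y=\delta r/r$ and $\varphi=\delta\psi$, so that $\delta k=y'$ and $\delta f=\varphi'$. The $tl$, $ll$ and $tt$ Einstein equations and the scalar equation are
\begin{align}
&\delta k=(a-k)y+f\varphi,\label{P1}\\
&k\,\delta a+(k+a)\delta k+f\,\delta f=(\lambda-r^{-2})y,\label{P2}\\
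&\delta a'+K\delta a+a\,\delta K=2\lambda y,\qquad \delta f'+K\delta f+f\,\delta K=\lambda\varphi.\label{P3}
\end{align}
The angular equation follows from (\ref{P1}) and (\ref{P2}). A constant displacement $\xi$ of the coordinate surfaces gives the gauge solution
\[
(y,\varphi,\delta k,\delta f,\delta a)=\xi\,(k,f,k',f',a'+\lambda).
\]
We use two sets of gauge invariants, as in \cite{GGS,BFZ,CPS}.

Where $k\ne0$, let $u=\varphi-fy/k$. Then
\begin{equation}
\delta f=u'+\frac{f^2}ku+\frac{f'}ky,\qquad (Nr^2u')'=Nr^2\Big(\lambda+\frac{2f^2}{k^2r^2}\Big)u.\label{u}
\end{equation}
In the tortoise coordinate, $dz=dl/N$, the function $\chi=ru$ obeys
\begin{equation}
\chi_{zz}=(s^2+V)\chi,\qquad V=N^2\Big(2ka+f^2+\frac{2f^2}{k^2r^2}\Big).\label{chi}
\end{equation}

Where $f\neq0$, and in particular at a throat, let
\[
\xi=\varphi/f,\qquad C=y-k\xi,\qquad A=-\xi',\qquad \Gamma=\delta(a/f)-\lambda\varphi/f^2.
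\]
Then $u=-fC/k$, and
\begin{equation}
\delta k=(a-k)C+k'\xi,\quad \delta f=-fA+f'\xi,\quad \delta a=f\Gamma-aA+(a'+\lambda)\xi.\label{data}
\end{equation}
Equations (\ref{P1})--(\ref{P3}) become
\begin{gather}
(f^2+ka)A=kf\Gamma+(f^2+2ka+a^2-\lambda)C,\label{alg}\\
C'=(a-k)C+kA,\qquad f\Gamma'=\lambda(A+2C),\qquad A'=f\Gamma+2kA+2(a-k)C.\label{sys}
\end{gather}
At a throat $f^2=r^{-2}$, so the system for $(C,\Gamma)$ is regular there. No condition is imposed on the throat radius.

On the background (\ref{brans}), substitution shows that for $s=0$ there is the solution
\begin{equation}
\Gamma=-\gamma,\qquad C=1+\gamma\vartheta+\frac{\gamma^2}{\beta^2}(1-\beta\vartheta\cot\beta\vartheta),\qquad A=2C-1-\gamma\vartheta.\label{zero}
\end{equation}
Its $\chi$ is bounded at the end $\vartheta\to0$.

\subsection{Shells}

On each side of a shell, attach the Gaussian coordinates to it. Then $y$ and $\varphi$ are continuous, and $E=y+\alpha\varphi$ is the relative change of the Jordan-frame radius. The matter equations give
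\begin{equation}
\delta\Sigma=3\alpha\Sigma\varphi-2(\Sigma+P)E,\qquad \delta P=3\alpha P\varphi-2v^2(\Sigma+P)E-\eta\frac sNE,\label{matter}
\end{equation}
where $\delta P$ includes the viscous pressure. By (\ref{P1}), the condition $[\delta k]=-\delta\Sigma$ holds identically. The other conditions are
\begin{equation}
[\delta a]=2\delta P+\delta\Sigma,\qquad [\delta f]=\alpha(2\delta P-\delta\Sigma).\label{djump}
\end{equation}
The jump of (\ref{P2}) is the equation of motion of the shell. With either choice of signs it reads
\begin{equation}
\Sigma(\delta a+\alpha\delta f)_\mp-2P(\delta k+\alpha\delta f)_\mp+(a+\alpha f)_\pm\delta\Sigma-2(k+\alpha f)_\pm\delta P=0.\label{eom}
\end{equation}

\subsection{Ends and modes}

Let $\HH=\{\re s\ge0\}$. In an end, let $z\ge0$ increase outward, so that $|V|\le c(1+z)^{-3}$. We use the standard Volterra estimates for (\ref{chi}) \cite{DT}. For $s\in\HH$ there are solutions $J=e^{-sz}w$ and $D$, with $w(\infty)=1$, $D(0)=0$ and $D_z(0)=1$, such that
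\begin{equation}
w_z=O\big((1+z)^{-2}\big),\qquad w-1=O\Big(\frac1{1+|s|}\Big),\qquad e^{-sz}D=O\Big(\frac z{1+|s|z}\Big).\label{jost}
\end{equation}
The constants depend only on $c$. Both solutions are analytic for $\re s>0$. They are continuous in $s\in\HH$ and under pointwise limits of such potentials.

A \emph{mode} is a solution of all the above equations that is not pure gauge and has $\chi\propto J$ in both ends. It decays at infinity if $\re s>0$, is outgoing if $s$ is imaginary, and has bounded $\chi$ if $s=0$. We keep (\ref{P1}) and (\ref{matter}) also at $s=0$. This excludes only time-independent changes of the conserved masses. We call a wormhole \emph{radially stable} if it has no mode with $s\in\HH$.

For $u=J/r$, and $\re s>0$ or $s=0$, equation (\ref{u}) gives
\begin{equation}
-Nr^2\bar uu'=\int_l^\infty Nr^2\Big(|u'|^2+\frac{2f^2}{k^2r^2}|u|^2+\lambda|u|^2\Big)dl\ne0.\label{pos}
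\end{equation}
For $s=i\nu\ne0$ we have instead $\im(Nr^2\bar uu')=-\nu$. So $J$ never vanishes, and $m(s)=-J_z/J|_{z=0}$ is continuous on $\HH$. It satisfies
\begin{equation}
m(s)=s+O(1),\qquad m(s)=m(0)+O(|s|).\label{m}
\end{equation}
The first estimate follows from (\ref{jost}). For the second, integrate by parts once in the Wronskian identity
\[
w(0,s)\,w(0,0)\,\big(m(s)-m(0)\big)=s^2\int_0^\infty e^{-sz}w(z,s)\,w(z,0)\,dz .
\]

\subsection{Short waves}

Let $s\to\infty$ in $\HH$, with $z$ increasing along $l$. Away from throats, $\rho=(\chi_z-s\chi)/(\chi_z+s\chi)$ obeys
\[
\rho_z=-2s\rho+\frac V{2s}(1-\rho)^2.
\]
Near a throat put $B=Nf\Gamma/s$. Equation (\ref{alg}) gives
\begin{equation}
C=O\big(|A|/|s|^2+|kB/s|\big).\label{Csmall}
\end{equation}
By (\ref{sys}), $A'=sB/N$ and $B'=sA/N$ up to terms $O(|A|+|B|)$. Hence $\hat\rho=(A-B)/(A+B)$ obeys
\begin{equation}
\hat\rho'=-2s\hat\rho/N+O(1+|\hat\rho|^2).\label{ric}
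\end{equation}
At a small fixed distance $L$ from the throat, $(A,B)$ is proportional to $(\chi_z,s\chi)$ with relative error $O(1/|s|)$. There we may pass between $\rho$ and $\hat\rho$.

Since $\re s\geq0$, the terms proportional to $s$ do not increase $|\rho|$ or $|\hat\rho|$. A small $|\rho|$ therefore gains only $o(1)$ in a bounded vacuum interval without a throat, and $O(L)+o(1)$ across a throat. The same holds for $1/\rho$ in the direction of decreasing $l$.

\section{Stable composite wormholes}

\begin{theorem}\label{main}
There is $\omega_0<-3/2$ such that, for every $\omega<\omega_0$, JBD theory has radially stable composite wormholes with a Brans throat, of both of the following types:
\begin{itemize}
\item[(a)] one Schwarzschild end and one Brans end, with three shells, each having $v^2=1/2$;
\item[(b)] two Schwarzschild ends, with these three shells and a fourth having $v^2=3$.
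\end{itemize}
Every shell obeys (\ref{EC}) and has $\zeta>0$. The Schwarzschild masses are positive.
\end{theorem}

\subsection{The configuration}

Put $\epsilon=\alpha^{1/3}$, so that $\epsilon\to0$ as $\omega\to-\infty$. Let $\Lambda$ be a large constant, to be fixed before $\epsilon$. Constants in $O(\cdot)$ may depend on $\Lambda$. Those in $O_*(\cdot)$ do not, once $\epsilon$ is small enough.

Start from a throat at $l=0$ with
\[
r=N=f=1,\qquad \psi=k=0,\qquad a=-\epsilon/2.
\]
Place two \emph{inner shells} at $l_j=j\epsilon$, $j=1,2$, with
\[
\Sigma_j=2\Lambda l_j^2,\qquad v^2=1/2,\qquad \eta=\Lambda.
\]
Divided by $\epsilon\Sigma_j$, equation (\ref{balance}) reads $-\frac12-2jP_j/\Sigma_j+O(\epsilon)=0$. It has a root
\[
P_j/\Sigma_j=-\frac1{4j}+O(\epsilon),
\]
which obeys (\ref{EC}). On $0\le l\le2\epsilon$, equations (\ref{static}) and (\ref{jump}) give
\begin{equation}
\begin{gathered}
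k=l+O(\epsilon^2),\qquad a=-\epsilon/2+O(\epsilon^2),\qquad N,r,f,k'=1+O(\epsilon^2),\\
a'=O(\epsilon^2),\qquad f'=O(\epsilon),\qquad [f]=O(\epsilon^5).
\end{gathered}\label{sizes}
\end{equation}
For $l<0$ and $l>2\epsilon$ the solution is (\ref{brans}), with parameters $\gamma_-$ and $\gamma_+$ of size $O_*(\epsilon)$. Both parts tend to (\ref{ellis}) as $\epsilon\to0$.

On the right, place an \emph{outer shell} with $f_+=0$ at $R=4/\alpha$. There $R^2f_-\to1$ and $d\to-1/4$. Take the second row of (\ref{table}), with $v^2=1/2$ and $\eta=1$. This completes type (a).

For type (b), add an outer shell on the left at $R=8/(3\alpha)$. With the outward orientation, $R^2f_-\to-1$ and $d\to3/8$. Take the third row, with $v^2=3$ and $\eta=1$.

Fix a small $L>0$, independent of $\Lambda$ and $\epsilon$, such that (\ref{ric}) lets a small $|\hat\rho|$ gain less than $1/2$ on $[-L,L]$.

\subsection{The outer shells}

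Measure $z$ outward from $l=L$ or from $l=-L$. Let $J$, $D$ and $m$ refer to the Brans solution on that side, continued to infinity without an outer shell. The functions $J(0,s)$ and $1/J(0,s)$ are bounded uniformly in $\epsilon$ and $s\in\HH$, by (\ref{jost}), (\ref{pos}) and continuity.

\begin{lemma}\label{outer}
With the outer shell present, the solutions on $z\ge0$ that obey the condition at infinity form a one-dimensional space for each $s\in\HH$. At $z=0$ they satisfy
\[
-\chi_z/\chi=m(s)+O_*(\alpha+\alpha^2|s|).
\]
\end{lemma}

\begin{proof}
At the shell use units $R=N=1$, in which $s$ becomes $\hat s=sR/N$ and $f_-=O(\alpha)$. On the Schwarzschild side
\[
u=\varphi,\qquad \delta f=-\mu\varphi,\qquad \delta k=(a-k)y,\qquad \delta a=(a'+\hat s^2)y/k.
\]
Here $\mu(\hat s)=\hat s+O(1)$ is the value of $-u'/u$ for the Schwarzschild end solution. Equation (\ref{eom}) with the lower signs gives
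\[
(b_2\hat s^2+b_1\hat s+b_0)\,y=O(\alpha)(1+|\hat s|)\varphi .
\]
The coefficients are real. As $\epsilon\to0$ they tend to
\[
b_2=\Sigma/k_+,\qquad b_1=2,\qquad b_0=\Sigma a_+'/k_+-2P(a_+-k_+)+4v^2(\Sigma+P),
\]
where $a_+=(1-k_+^2)/(2k_+)$ and $a_+'=-a_+(a_++2k_+)$. The values in (\ref{table}) give $b_0=13/32$ on the right and $b_0=9/16$ on the left.

All coefficients are positive, so the polynomial is bounded below by a multiple of $1+|\hat s|^2$ on $\HH$. Thus $y$ is determined by $\varphi$, and $y=O(\alpha)\varphi/(1+|\hat s|)$. From (\ref{u}), (\ref{matter}) and (\ref{djump}) we get
\[
u_-=(1+O(\alpha^2))\varphi,\qquad -u'_-/u_-=\mu+O(\alpha^2)(1+|\hat s|).
\]
Return to the original units. Just inside the shell, at $z_R=(1+o(1))R/N$, we have $-\chi_z/\chi=s+\Delta$ with
\[
\Delta=\frac NR\Big(\mu-\hat s-Rk_-+O(\alpha^2)(1+|\hat s|)\Big)=O(\alpha+\alpha^2|s|).
\]
The required solution is $\chi=J+c_1D$, where
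\[
c_1=-\frac{J_z+(s+\Delta)J}{D_z+(s+\Delta)D}\bigg|_{z_R}.
\]
By (\ref{jost}) the numerator is $e^{-sz_R}O(\alpha+\alpha^2|s|)$. It remains to bound $e^{-sz_R}$ times the denominator away from zero.

The Wronskian $JD_z-J_zD=J(0)$, together with (\ref{jost}), gives
\[
e^{-sz}(D_z+sD)=J(0)+O\big((1+z)^{-1}\big).
\]
Integrating once,
\[
e^{-sz}D=J(0)\frac{1-e^{-2sz}}{2s}+O\big(\ln(1+z)\big).
\]
For $|\hat s|\ge S$, (\ref{jost}) gives $\Delta e^{-sz_R}D=O(1/S+\alpha^2)$. This proves the bound there if $S$ is a large constant.

For $|\hat s|\le S$ we have $\Delta=O(\alpha)$. The quantity to be bounded, divided by $J(0)$, then tends uniformly to
\[
1+(\mu-\hat s-1)\frac{1-e^{-2\hat s}}{2\hat s}=e^{-\hat s}\big(U'(1)+\mu U(1)\big),\qquad U(\tau)=\frac{\sinh\hat s\tau}{\hat s\tau}.
\]
If this vanished, then $U(1)\ne0$ and
\[
\int_0^1\tau^2\big(|U'|^2+\hat s^2|U|^2\big)d\tau+\mu|U(1)|^2=0.
\]
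For $\re\hat s>0$ or $\hat s=0$ this is impossible: by (\ref{pos}), the left side is a positive number plus a positive multiple of $\hat s^2$. For imaginary $\hat s\ne0$ it is impossible because $\im\mu\ne0$. Compactness gives the bound. Finally, $-\chi_z/\chi=m-c_1/J(0)$ at $z=0$. No constant in this proof involves $\Lambda$.
\end{proof}

\subsection{The inner shells}

Let $C,A,\Gamma,\xi$ be the values on the left of shell $j$, in coordinates attached to it. By (\ref{matter}) and (\ref{sizes}),
\begin{equation}
\begin{gathered}
E=C+(l_j+O(\epsilon^2))\xi,\qquad \delta\Sigma=-2(\Sigma+P)E+O(\epsilon^5)\xi,\\
\delta P=-(\Sigma+P)E-\Lambda sE/N+O(\epsilon^5)\xi .
\end{gathered}\label{in1}
\end{equation}
Insert these and (\ref{data}) into (\ref{eom}) with the upper signs, and divide by $\Sigma=2\Lambda l_j^2$. The result is
\begin{equation}
q_j(s)\,\xi=-f\Gamma-(1+O(\epsilon))\frac{sC}{l_j}+O(\epsilon)(|A|+|C|).\label{in2}
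\end{equation}
Here $q_j$ is a real quadratic whose coefficients differ by $O(\epsilon)$ from those of $s^2+s+1/(2j)$. So $|q_j|$ is bounded below by a multiple of $1+|s|^2$ on $\HH$, and the data on the left determine those on the right.

To compute the jumps, write
\[
C=y-\frac{k\varphi}f,\qquad A=-\frac{\delta f+K\varphi}f,\qquad \Gamma=\frac{\delta a}f-\frac{a\,\delta f+\lambda\varphi}{f^2}.
\]
Use (\ref{djump}), (\ref{sizes}) and $[a/f^2]=2P+\Sigma+O(\epsilon^4)$. With $T=|\delta P|+|\delta\Sigma|$ we find
\begin{equation}
\begin{aligned}
{}[C]&=O(\epsilon^2)|\xi|,\\
[A]&=O(\epsilon^2)|\xi|+O(\epsilon^3)(T+|A|),\\
[\Gamma]&=2\delta P+\delta\Sigma+(2P+\Sigma)A+O(\epsilon^2)T+O(\epsilon^4)(|A|+|\Gamma|)+O(\epsilon^3+\epsilon^5|s|^2)|\xi|.
\end{aligned}\label{in3}
\end{equation}

\subsection{The limiting problem}

On the background (\ref{ellis}) and for $s\ne0$, the solutions of (\ref{alg}) and (\ref{sys}) are given by the known master equation \cite{GGS,CPS}:
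\[
F''=(s^2-3r^{-4})F,\qquad A-C=rF,\qquad \Gamma=r^3F',\qquad s^2C=\frac lrF'-\frac F{r^3}.
\]
Let $F\sim e^{-sl}$ as $l\to+\infty$. This corresponds to $\chi\propto J$. Define
\[
Z(s)=-s\frac{F'(0)}{F(0)},\qquad h_j(s)=\frac{s^2+1/(2j)}{s^2+s+1/(2j)},\qquad h=h_1+h_2.
\]
At $l=0$ the solution from the right end has $\Gamma/C=sZ$. The solution from the left end has $\Gamma/C=-sZ$.

\begin{lemma}\label{limit}
The function $Z$ is continuous on $\HH$, with $Z(0)=-1$ and $Z=s^2+O_*(1)$. For all large $\Lambda$, $Z+\Lambda h$ has no zero in $\HH$.
\end{lemma}

\begin{proof}
At $s=0$ the solution is $F_0=l/r$, which is positive for $l>0$. If $F(0)=0$ and $\re s>0$, then $g=F/F_0$ would obey $\int_0^\infty F_0^2(|g'|^2+s^2|g|^2)\,dl=0$, which is impossible. For imaginary $s\ne0$ we have $\im(\bar FF')\ne0$. So $F(0)\neq0$ for $s\ne0$.

For small $s$, the Wronskian with $F_0$ gives $F(0)=s^2\int_0^\infty F_0F\,dl=s+O(|s|^2)$, because $F_0F=e^{-sl}(1+O((1+l)^{-2}))$. Also $F'(0)\to1$, so $Z\to-1$. For large $s$ we have $F(0)\to1$, and one integration by parts gives
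\[
F'(0)+sF(0)=\int_0^\infty3r^{-4}e^{-sl}F\,dl=O(1/|s|).
\]
Hence $Z-s^2$ is bounded on $\HH$.

It now suffices to show that $\inf_\HH|s^2+\Lambda h|\to\infty$ as $\Lambda\to\infty$. Since $1/h_j=1+s/(s^2+1/(2j))$ has real part at least $1$, we have $|h_j|\le1$ and $\re h_j\ge|h_j|^2$. The functions $h_1$ and $h_2$ have no common zero, and both tend to $1$ at infinity. Therefore $\re h\ge c_0>0$ on $\HH$.

For $|s|^2\le c_0\Lambda/2$ this gives $|s^2+\Lambda h|\ge c_0\Lambda/2$. For $|s|^2\ge4\Lambda$ we have $|s^2+\Lambda h|\ge2\Lambda$. In the remaining range use $h=2-2/s+O_*(|s|^{-2})$. With $X=\re(1/s)\in[0,\frac12]$ and $\Lambda$ large,
\[
\re\frac{s^2+\Lambda h}s=\re s+2\Lambda X(1-2X)+\frac{2\Lambda}{|s|^2}+O_*\Big(\frac\Lambda{|s|^3}\Big)\ge\frac\Lambda{|s|^2}.
\]
So $|s^2+\Lambda h|\ge\Lambda/|s|\ge\sqrt\Lambda/2$ in this range.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

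Fix $\Lambda$ large enough for Lemma \ref{limit} and for case (iii) below. Suppose that there is a sequence $\epsilon\to0$ with modes $s\in\HH$. Each mode is a nonzero multiple of the left end solution, and also of the right one. Otherwise Lemma \ref{outer} and (\ref{in2}) would make it trivial everywhere. After passing to a subsequence we have one of three cases.

\emph{(i) $s\to\infty$.} By (\ref{m}) and Lemma \ref{outer}, $\hat\rho\to0$ at $l=-L$ and $1/\hat\rho\to0$ at $l=L$. At an inner shell normalize $|A|+|B|=1$. Then (\ref{Csmall}), (\ref{in2}) and (\ref{in1}) give in turn
\begin{gather*}
C=O(|s|^{-2}+\epsilon|s|^{-1}),\qquad \xi=O(|s|^{-1}+\epsilon^{-1}|s|^{-3}),\\
E=O(|s|^{-2}+\epsilon|s|^{-1}),\qquad T=O(|s|^{-1}+\epsilon).
\end{gather*}
By (\ref{in3}), $[A]\to0$ and $[B]\to0$, whatever the relative size of $\epsilon$ and $1/|s|$. The choice of $L$ then gives $|\hat\rho(L)|\le\frac12+o(1)$, a contradiction.

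\emph{(ii) $s\to s_0\neq0$.} By Lemma \ref{outer} and continuous dependence, the end solutions tend to those of the Ellis background. Normalize $C(0)=1$. Equations (\ref{in1})--(\ref{in3}) give
\[
l_j\xi\to-\frac{s_0}{s_0^2+s_0+1/(2j)},\qquad E\to h_j(s_0),\qquad [C]\to0,\qquad[\Gamma]\to-2\Lambda s_0h_j(s_0).
\]
Matching the two ends requires $-s_0Z-2\Lambda s_0h=s_0Z$. So $Z+\Lambda h=0$ at $s_0$, contrary to Lemma \ref{limit}.

\emph{(iii) $s\to0$.} Put $\kappa=|s|+\epsilon^2$. For $s=0$ and no outer shells, the end solutions are (\ref{zero}). Near the throat they have $\Gamma/C=-\gamma_\pm+O_*(\epsilon^2)$.

By (\ref{m}) and Lemma \ref{outer}, the actual value of $\chi_z/\chi$ at $l=\pm L$ differs from this static one by $O_*(|s|+\epsilon^3)$. The passage to $(C,\Gamma)$ and the regular system (\ref{alg}), (\ref{sys}) depend smoothly on $s^2$. Therefore
\begin{equation}
\Gamma/C+\gamma=O_*(\kappa)\qquad\text{at } l=0\text{ and just to the right of }l_2.\label{ends}
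\end{equation}

Normalize $C(0)=1$, and follow the mode from $0$ to $l_2$ using (\ref{alg}), (\ref{sys}) and (\ref{in1})--(\ref{in3}). Throughout this interval
\[
\Gamma=O(\epsilon+|s|),\qquad C=1+O(\epsilon^2+\epsilon|s|),\qquad A=1+o(1),\qquad\Gamma'=O(|s|^2).
\]
At each shell $\xi=O(\epsilon+|s|/\epsilon)$ and $E=1+o(1)$. Consequently
\[
[\Gamma]=-2\Lambda s-3\Sigma_j-2P_j+o(\kappa),\qquad [\gamma]=2P_j+\Sigma_j+o(\kappa).
\]
The total change of $\Gamma/C+\gamma$ is
\[
-4\Lambda s-2(\Sigma_1+\Sigma_2)+o(\kappa)=-4\Lambda(s+5\epsilon^2)+o(\kappa).
\]
Since $\re s\ge0$, we have $|s+5\epsilon^2|\ge\kappa/\sqrt2$. For large $\Lambda$ this contradicts (\ref{ends}), whose constant does not depend on $\Lambda$.

Hence there is no mode in $\HH$ once $\epsilon$ is small, that is, once $-\omega$ is large. \hfill$\square$

\section{Other possible composite wormholes}

Apart from the outer shells, the proof used only the bound $\alpha\le\epsilon^3$. We may therefore omit those shells, put $\alpha=0$, and let $\epsilon$ be a free small parameter. The theory is then Einstein gravity with a minimally coupled massless ghost scalar. \emph{In that theory, two viscous shells obeying (\ref{EC}), of arbitrarily small mass, make an Ellis-Bronnikov wormhole radially stable.}

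The stability is due to the viscosity. Set $\eta=0$ on the inner shells of any of these configurations. For fixed real $s>0$ the jumps (\ref{in3}) then tend to zero, and the real mismatch in $\Gamma/C$ tends to $-2sZ(s)$. By Lemma \ref{limit} this changes sign on the positive axis, so a growing mode exists for small $\epsilon$.

No other arrangement of inviscid shells gives stability in our sense. The following argument is modelled on the failure of passivity for a radiating point charge \cite{FLO}.

\begin{theorem}
Let $\omega<-3/2$. Suppose that every shell of a composite wormhole has $\sigma>0$, $\zeta=0$ and $k_\pm\ne0$. Then there is a mode with $\re s\ge0$, whatever the number of shells and their equations of state.
\end{theorem}

\begin{proof}
The function $rk/N$ goes from negative to positive values, and it jumps downward at shells. So there is a throat $l_0$ inside a vacuum region. By (\ref{con}) and (\ref{mono}), each region has at most one throat.

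Suppose that there is no mode in $\HH$. Impose the conditions at infinity and at the shells, together with $[C]=0$ and $[\Gamma]=1$ at $l_0$. With $n$ shells, there are $2n+2$ amplitudes in the vacuum intervals and two values $y,\varphi$ per shell. There are two equations at $l_0$ and four at each shell, namely $u_\pm=\varphi-f_\pm y/k_\pm$ and (\ref{djump}). This square system has no kernel. Hence $G(s)=C(l_0)$ is continuous on $\HH$ and analytic inside.

For $s=i\nu$ consider
\[
W=Nr^2\im\big(\bar\varphi\,\delta f+\bar y(\delta a-\delta k)\big).
\]
By (\ref{P1}), (\ref{P2}) and (\ref{u}), it equals $\im(\bar\chi\chi_z)$ where $k\ne0$. It is thus gauge invariant and constant in vacuum. At a throat it equals $Nr^2f\im(\bar C\Gamma)$, by (\ref{data}) and (\ref{alg}). At an inviscid shell, (\ref{matter}) and (\ref{djump}) give
\[
\frac{[W]}{Nr^2}=\im\big(2\bar E\,\delta P+(2\bar y-\alpha\bar\varphi)\delta\Sigma\big)=(6\alpha P-6\alpha P)\im(\bar y\varphi)=0.
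\]
If $c_\pm$ are the coefficients of $J$ in the two ends, it follows that
\begin{equation}
(Nr^2f)(l_0)\,\im G(i\nu)=\nu\big(|c_+|^2+|c_-|^2\big).\label{flux}
\end{equation}

Now let $s\to\infty$ in $\HH$. At a shell, normalize $|u_-|+|u'_-/s|=1$. In (\ref{eom}) the leading coefficient of $y$ is $\Sigma\lambda/k_-$, so $y=O(1/|s|)$. Then $[u]=O(1/|s|)$ and $[u']=O(1)$, and a small $\rho$ changes by $O(1/|s|)$.

Apply Section 4.4 with small $L$. The left end solution reaches $l_0$ with $B/A$ close to $1$, and the right one with $B/A$ close to $-1$. At $l_0$, equation (\ref{alg}) gives
\[
\frac\Gamma C=-\frac{s^3}{N^3f^3}\,\frac BA\,(1+o(1)).
\]
Thus $G=O(|s|^{-3})$, and $c_\pm\ne0$ for large $s$. Cauchy's theorem applied to $sG(s)$ yields
\[
\int_{-\infty}^\infty\nu\,\im G(i\nu)\,d\nu=0.
\]
By (\ref{flux}) the integrand has one sign and does not vanish identically. This is a contradiction.
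\end{proof}

The conservation of $W$ also shows that a mode with imaginary $s\neq0$ vanishes in both ends. An inviscid wormhole of this class is therefore exponentially unstable, unless it has a static mode or an exactly non-radiating oscillation.

\section{Conclusions}

Both composite wormholes proposed in \cite{KS} can be built with shells that obey all the pointwise energy conditions. Two exactly Schwarzschild ends are possible throughout the range $\omega<-3/2$. For large negative $\omega$, viscous shells give wormholes of both types with no growing or neutral radial mode, the scalar waves and the motion of the throat being included. The JBD field is positive everywhere, and the perturbation equations have no singular surface.

The result has definite limits. It concerns linear radial modes, and says nothing about non-spherical or nonlinear perturbations. The threshold $\omega_0$ is not explicit, and the scalar field remains a ghost. The viscous law is of first order, with $\zeta\gg\sigma r$ on the inner shells, and we have not derived it from a causal model with a relaxation time. In type (a) all sound speeds are below that of light. In type (b) the shell with $p>\sigma/2$ has $v^2=3$, and we have not been able to stabilize it with $v\le1$.

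Within these limits, the radial instability of a scalar-field throat can be cured without further exotic matter. It would be of interest to know whether dissipation does the same for thick shells, and for wormholes supported by other fields.

\end{document}
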